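\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BG}{\mathsf{BG}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of Optimal Spectral Recovery of a Planted Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

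\begin{document}

\maketitle

\begin{abstract}
Mao and Wein showed that $n\rho \ll \sqrt N$ is the critical condition for spectral methods to find an $N\rho$-sparse vector planted in an $n$-dimensional random subspace of $\RR^N$. We give a short, self-contained proof of both halves of their theorem.

(1) We prove their entrywise error bound for a general planted vector and an arbitrary orthonormal basis. An exact chi-square identity accounts for the effect of orthonormalization, and the entrywise analysis reduces to computing one residual. The failure probability improves from $o(1)$ to $N^{-\omega(1)}$.

(2) We prove their lower bounds for spectral and low-degree tests by evaluating a generating function. The argument covers all degrees up to $n^2\rho^2/(25N)$.
\end{abstract}

\tableofcontents

\section{Introduction}

How large can a random subspace of $\RR^N$ be before a sparse vector hidden in it escapes spectral methods? Mao and Wein~\cite{MW} answered this question up to logarithmic factors. Most of the work in their proof goes into an entrywise guarantee for the spectral estimator when only an orthonormal basis of the subspace is available. The obstacle is that orthonormalization makes the rows of the data matrix dependent. We show that this dependence can be handled by two exact identities, and we obtain a proof of the whole theorem in a few pages. Section~\ref{sec:related} compares the two proofs.

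\subsection{Models}

Let $1 \le n \le N$ and let $v \in \RR^N$ be a unit vector. Put $Y = [v \;\, G]$, where $G \in \RR^{N \times (n-1)}$ has i.i.d.\ $\cN(0,1/N)$ entries. The following models are those of~\cite{MW}.

\begin{model}[Gaussian basis]\label{mod:gauss}
The observation is $\tilde Y = YQ$ for an unknown orthogonal matrix $Q$.
\end{model}

\begin{model}[Orthonormal basis]\label{mod:orth}
The observation is any $\hat Y \in \RR^{N \times n}$ that has orthonormal columns and the same column span as $Y$.
\end{model}

\begin{definition}[Sparse priors]
Let $\rho \in (0,1]$. Consider the vector with entries $B_i Z_i/\sqrt{N\rho}$, where the $B_i$ are Bernoulli$(\rho)$ and all $2N$ variables are independent. Its law is denoted by $\BG(N,\rho)$ (Bernoulli--Gaussian) if the $Z_i$ are standard Gaussian, and by $\BR(N,\rho)$ (Bernoulli--Rademacher) if they are uniform signs.
\end{definition}

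\subsection{Problems and Main Results}

\begin{problem}[Estimation]
Given $\tilde Y$ or $\hat Y$, approximate $v$ up to sign.
\end{problem}

\begin{problem}[Detection]\label{prob:detect}
Decide which of two laws generated $\tilde Y \in \RR^{N\times n}$. Under $\cQ$, its entries are i.i.d.\ $\cN(0,1/N)$. Under $\cP$, it equals $[v \;\, G]\,Q$, where $v \sim \BG(N,\rho)$, the matrix $Q$ is uniform on the orthogonal group, and $v,G,Q$ are independent.
\end{problem}

The estimator is a recentered form of the one introduced by Hopkins, Schramm, Shi, and Steurer~\cite{HSSS}. For a matrix $Z \in \RR^{N\times n}$ with rows $z_i^\top$, set
\begin{equation}\label{eq:def-M}
M(Z) := \sum_{i=1}^N \Big( \|z_i\|^2 - \frac{n-1}{N} \Big) z_i z_i^\top - \frac 3N I_n .
\end{equation}
The \emph{spectral estimator} computed from $Z$ is $Zu$, where $u$ is a unit eigenvector of $M(Z)$ for the eigenvalue of largest magnitude.

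\begin{theorem}[Mao and Wein~\cite{MW}, informal]\label{thm:main}
Suppose that the planted vector is drawn from $\BG(N,\rho)$.
\begin{itemize}
\item Upper bound: If $n\rho \ll \sqrt N$, $n \ll N$, and $1/N \ll \rho \le 1-c$, then with high probability the spectral estimator computed from $\hat Y$ is entrywise close to the normalized planted vector.
\item Lower bound: If $n\rho \gg \sqrt N$, then low-degree polynomials and a large class of spectral tests fail at Problem~\ref{prob:detect}.
\end{itemize}
\end{theorem}

\noindent The formal upper bound is Theorem~\ref{thm:orth} with Corollary~\ref{cor:bg}. The formal lower bound consists of Theorems~\ref{thm:spec-lower} and~\ref{thm:low-deg}. Each statement is at least as strong as its counterpart in~\cite{MW}. The proofs use no lemma from that paper, and the textbook inequalities on which they rely are listed in Appendix~\ref{sec:tools}.

\subsection{Organization}

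Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:estimate} and~\ref{sec:detect} state the upper and lower bounds, and Sections~\ref{sec:pf-upper} and~\ref{sec:pf-lower} prove them. Appendix~\ref{sec:additional} treats the Gaussian basis and the two sparse priors.

\subsection{Notation}

We assume that $N$ is large in terms of any fixed constants, such as $c$. Both $X \lesssim a$ and $X = \tilde O(a)$ mean $|X| \le (\log N)^C a$ for an absolute constant $C$. For random quantities, such a bound is asserted with probability $1-N^{-\omega(1)}$, uniformly in $n$, $v$, and any indices. Polynomially many of these bounds therefore hold simultaneously.

A hypothesis $a \ll b$ means $a \le b/(\log N)^{C}$ for a sufficiently large absolute constant $C$. This constant is chosen last, so that under $\eps \ll 1$ every quantity bounded by $\tilde O(\eps)$ in the proofs is $o(1)$.

The Euclidean and operator norms are both written $\|\cdot\|$. The first standard basis vector of $\RR^n$ is $e_1$, and we identify $\RR^{n-1}$ with $e_1^\perp$. The standard basis of $\RR^N$ is $\mathbf e_1,\dots,\mathbf e_N$. We write $[z^k]F(z)$ for the coefficient of $z^k$ in a power series $F$.

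\section{Related Work}\label{sec:related}

\subsubsection*{Planted Sparse Vector}

Hopkins et al.~\cite{HSSS}, building on the sum-of-squares algorithm of~\cite{BKS}, proved Euclidean error bounds for their spectral method when $n \ll \sqrt N$. They analyzed the Gaussian basis first and then compared its squared row norms with those of an orthonormal basis, the \emph{leverage scores}. Both \cite{MW} and the present paper follow this plan. The estimator is closely related to Cardoso's fourth-order blind identification~\cite{Cardoso}, and Davis, D\'iaz, and Wang~\cite{DDW} used a similar one for clustering when $n \ll \sqrt N$. We know of no earlier proof of Theorem~\ref{thm:orth} other than that of~\cite{MW}.

\subsubsection*{Comparison to Mao and Wein}

We refer to the arXiv version of~\cite{MW}. Like that proof, ours uses the matrix Bernstein inequality and leaves out one sample. It is simpler in four respects.

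First, orthonormalization is handled in~\cite{MW} by nine estimates for the inverse Gram matrix and its leave-one-out versions. They are derived from block inversion, the Sherman--Morrison formula, the Hanson--Wright inequality, and moments of the inverse Wishart distribution. We use instead that, if $P$ is the projection onto the subspace, then
\[
\frac{N\|G^\top a\|^2}{a^\top P a} \sim \chi^2_{N-1} \qquad \text{for every fixed nonzero } a \perp v .
\]
Everything we need about $P$ follows from this identity (Lemma~\ref{lem:P}). Since it has exponential tails, we also obtain the failure probability $N^{-\omega(1)}$, an improvement that Mao and Wein expected but did not prove.

Second, their leave-one-out analysis removes only the Gaussian part of a row. It passes through three auxiliary matrices for each coordinate and needs a separate rank-one perturbation lemma. We observe that Cauchy--Schwarz already settles the coordinates with $|v_j| > \sqrt{n/N}$. For any other coordinate the \emph{whole} row can be deleted, and the effect of the deletion is given by one formula, \eqref{eq:residual}.

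To obtain that formula we treat the estimator as a generalized eigenvector, $Kx = \mu Ax$. This also repairs a step of~\cite[Section~5.3]{MW}, where the estimator is expressed through an ordinary eigenvector of $K$ (called $M'$ there). That expression is not exact, because $K$ is congruent to $M(\hat Y)$ but in general not similar to it.

Third, one application of the matrix Bernstein inequality replaces their five concentration lemmas for the blocks of $M(Y)$.

Fourth, in the lower bound we view the Bernoulli--Gaussian law as a Gaussian with random variance. This removes the need for smoothing, rotated Hermite bases, bounds on the coefficients of Hermite polynomials, and the counting of multi-indices.

\subsubsection*{Random Subspaces and Eigenvector Perturbation}

The chi-square identity is a quick consequence of the classical independence of the polar factors of a Gaussian matrix~\cite{Muirhead}, and is a relative of the computation behind Hotelling's $T^2$ statistic. Tropp~\cite{TroppComp} used the same independence to compare random frames with Gaussian matrices. Leave-one-out analysis of eigenvectors is a standard technique~\cite{AFWZ,CCFM}, and zeroing out an entire sample appears, for example, in~\cite{AFW}. Lemma~\ref{lem:perturb} is the residual form of the Davis--Kahan theorem~\cite{DK}.

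\subsubsection*{Low-degree Lower Bounds}

See~\cite{KWB} for background. The passage from polynomials to spectral tests in Section~\ref{sec:pf-spec-lower} is the argument of~\cite[Theorem~4.4]{KWB}, which we include for completeness. Lemma~\ref{lem:formula} is the Bernoulli--Gaussian case of a formula of~\cite{MW}, which extends the spiked Wishart formula of~\cite{BKW}. We derive it by the standard device of the Hermite generating function. Bounds with explicit dependence on the degree are known for related models~\cite{DH,DingHua}. Our lower bounds concern the stated classes of tests, and we make no claim about all polynomial-time algorithms.

\section{Spectral Estimation of a Planted Vector}\label{sec:estimate}

Fix a constant $c>0$. The general results apply to every unit vector $v$ such that
\begin{equation}\label{eq:assume}
\Big| \|v\|_4^4 - \frac 3N \Big| \ge \frac cN
\qquad\text{and}\qquad
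\eps := \frac{1}{\|v\|_4^4}\frac{n}{N^{3/2}} + \frac{\|v\|_\infty}{\|v\|_4^2}\sqrt{\frac nN} \ll 1 .
\end{equation}

\subsection{Estimation from a Gaussian Basis}

\begin{theorem}\label{thm:gauss}
In Model~\ref{mod:gauss}, assume \eqref{eq:assume} and let $\hat v$ be the spectral estimator computed from $\tilde Y$. With probability $1-N^{-\omega(1)}$, after possibly replacing $\hat v$ by $-\hat v$,
\begin{equation}\label{eq:conclusion}
|\hat v_j - v_j| \le \tilde O\Big( \eps \Big( |v_j| + \frac{1}{\sqrt N} \Big) \Big) \quad\text{for all } j \in [N],
\qquad
\|\hat v - v\| \le \tilde O(\eps).
\end{equation}
\end{theorem}

\subsection{Estimation from an Orthonormal Basis}

The next theorem is the main upper bound of~\cite{MW}, where it is stated with probability $1-o(1)$.

\begin{theorem}\label{thm:orth}
In Model~\ref{mod:orth}, assume \eqref{eq:assume} and let $\hat v$ be the spectral estimator computed from $\hat Y$. With probability $1-N^{-\omega(1)}$, after possibly replacing $\hat v$ by $-\hat v$, the bounds \eqref{eq:conclusion} hold.
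\end{theorem}

\subsection{Application to Special Planted Vectors}

In both corollaries, $\hat v$ is the spectral estimator in Model~\ref{mod:orth} with $v = v'/\|v'\|$, and we assume
\[
\rho \gg \frac 1N \qquad\text{and}\qquad \xi := \frac{n\rho}{\sqrt N} + \sqrt{\frac nN} \ll 1 .
\]
The conclusions hold up to the sign of $\hat v$, with probability $1-N^{-\omega(1)}$.

\begin{corollary}\label{cor:bg}
If $v' \sim \BG(N,\rho)$ and $\rho \le 1-c$, then $\|\hat v - v\|_\infty \le \tilde O(\xi/\sqrt{N\rho})$ and $\|\hat v - v\| \le \tilde O(\xi)$.
\end{corollary}

\begin{corollary}\label{cor:br}
If $v' \sim \BR(N,\rho)$ and $|\rho - 1/3| \ge c$, then normalizing the vector with entries $\mathsf{sign}(\hat v_j)\,\mathbf 1\{|\hat v_j| \ge \|\hat v\|_\infty/2\}$ gives exactly $v$.
\end{corollary}

\section{Detection of a Planted Vector and Low-Degree Lower Bounds}\label{sec:detect}

The first lower bound concerns tests that threshold the norm of a matrix of polynomials.

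\begin{theorem}\label{thm:spec-lower}
Given $\ell, d \ge 1$ and $\theta \in (0,1)$, there are $N_0, C>0$ with the following property. In Problem~\ref{prob:detect}, let $N \ge N_0$ and $n\rho \ge C\sqrt{N\log N}$. Let $S$ be a real symmetric matrix of dimension at most $N^\ell$ whose entries are polynomials in $\tilde Y$ of degree at most $d$. Then no $t>0$ satisfies both
\[
\PP_{\cP}\{\|S\| < (1+\theta)t\} \le \theta/4
\qquad\text{and}\qquad
\PP_{\cQ}\{\|S\| > t\} \le N^{-C}.
\]
\end{theorem}

It follows from a bound on the degree-$D$ advantage,
\[
\Adv_{\le D} := \max_{f} \frac{\EE_{\cP}[f]}{\sqrt{\EE_{\cQ}[f^2]}},
\]
where $f$ ranges over the nonzero polynomials in $\tilde Y$ of degree at most $D$.

\begin{theorem}\label{thm:low-deg}
In Problem~\ref{prob:detect}, if $D \le n^2\rho^2/(25N)$, then $\Adv_{\le D} \le \sqrt 2$.
\end{theorem}

\noindent The statement in~\cite{MW} is that $\Adv_{\le D} \le 2$ when $D \le (\log N)^{C_1}$ and $n\rho \ge \sqrt N(\log N)^{C_2}$ for a suitable $C_2 = C_2(C_1)$. It follows by taking $C_2 = C_1/2+1$.

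\section{Proofs of Upper Bounds}\label{sec:pf-upper}

Assume \eqref{eq:assume}. We may take $n \ge 2$, since $\hat v = \pm v$ when $n=1$. Abbreviate
\[
s = \|v\|_4^4, \qquad b = \|v\|_\infty, \qquad \gamma = \sqrt{\frac nN}, \qquad \lambda = s - \frac 3N, \qquad \eta = s\eps = \frac{\gamma^2}{\sqrt N} + b\gamma\sqrt s .
\]
Here $\lambda$ is the signal and $\eta$ is the noise level. Because $\|v\|=1$, we have $1/N \le s \le b^2 \le \sqrt s$. With \eqref{eq:assume}, this gives $\frac{c}{3+c}\, s \le |\lambda| \le 2s$ and
\begin{equation}\label{eq:param}
\frac{1}{\sqrt N} \le \gamma \le \eps, \qquad
\frac{(b+\gamma)\gamma}{\sqrt N} \le \eta, \qquad
b^3\gamma \le b\gamma\sqrt s \le \eta, \qquad
b^2\gamma^2 \le s\eps^2 \le \eta .
\end{equation}

Write the rows of $Y$ as $y_i = v_i e_1 + g_i$, where $g_i = G^\top \mathbf e_i$. Put $\zeta_i = \|g_i\|^2 - \frac{n-1}{N}$ and $A = Y^\top Y$. For fixed $a \in \RR^N$ we have $G^\top a \sim \cN(0,\|a\|^2 I_{n-1}/N)$, so Lemma~\ref{lem:tails} yields
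\begin{gather}
\|G^\top a\|^2 = \|a\|^2 \big( \gamma^2 + \tilde O(\gamma/\sqrt N) \big), \label{eq:Ga}\\
|\zeta_i| \lesssim \gamma/\sqrt N, \qquad \|g_i\| \lesssim \gamma, \qquad \|A - I_n\| \le \|G^\top v\| + \|G^\top G - I_{n-1}\| \lesssim \gamma . \label{eq:basic}
\end{gather}

\subsection{A First Result}

\begin{proposition}\label{prop:M}
We have $\|M(Y) - \lambda e_1 e_1^\top\| \lesssim \eta$.
\end{proposition}

\begin{proof}
By definition, $M(Y) = \sum_i (v_i^2 + \zeta_i) y_i y_i^\top - \frac 3N I_n$. The Gaussian moments
\[
\EE[g_i g_i^\top] = \tfrac 1N I_{n-1}, \qquad \EE[\zeta_i] = 0, \qquad \EE[\zeta_i g_i] = 0, \qquad \EE[\zeta_i g_i g_i^\top] = \tfrac{2}{N^2} I_{n-1}
\]
give $\EE M(Y) = \lambda e_1 e_1^\top$. Thus $M(Y) - \lambda e_1e_1^\top = \sum_i (X_i - \EE X_i)$ for the independent symmetric matrices
\[
X_i := (v_i^2 + \zeta_i) y_i y_i^\top - v_i^4 e_1 e_1^\top = (\zeta_i y_i + v_i^2 g_i)\, y_i^\top + v_i^3 e_1 g_i^\top .
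\]

Let $\bar X_i = X_i \mathbf 1\{\cE_i\}$, where $\cE_i = \{|\zeta_i| \le 4 (\log N)^2 \gamma/\sqrt N\}$. We have $\PP(\cE_i^c) \le 2e^{-(\log N)^2}$ and $\EE\|X_i\|^2 = O(1)$, so $\|\EE X_i - \EE \bar X_i\| \le N^{-\omega(1)}$ by Cauchy--Schwarz. Since $\eta \ge N^{-3/2}$, it suffices to treat the $\bar X_i$.

On $\cE_i$ the first two bounds in \eqref{eq:basic} hold, so $|\zeta_i| \|y_i\| \lesssim (b+\gamma)\gamma/\sqrt N \le \eta$. Hence, deterministically, every unit vector $x$ satisfies
\[
\|\bar X_i x\| \lesssim \big( (\eta + v_i^2\gamma)\, |y_i^\top x| + |v_i|^3\, |g_i^\top x| \big) \mathbf 1\{\cE_i\}.
\]
By \eqref{eq:param}, this shows that $\|\bar X_i\| \lesssim \eta + b^3\gamma + b^2\gamma^2 \lesssim \eta$. Moreover, the numbers $\EE (y_i^\top x)^2 = v_i^2 x_1^2 + (1-x_1^2)/N$ are at most $b^2$ and sum to $1$. Therefore
\[
\sum_i \EE \|\bar X_i x\|^2 \lesssim \eta^2 + s b^2\gamma^2 + s b^2/N \le 3\eta^2 .
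\]
The matrix Bernstein inequality (Lemma~\ref{lem:bernstein}) completes the proof.
\end{proof}

\subsection{Setup and Lemmas for the Orthonormal Case}

Let $P = YA^{-1}Y^\top = \hat Y \hat Y^\top$ be the orthogonal projection onto the observed subspace.

\begin{lemma}\label{lem:P}
For every fixed nonzero $a \perp v$, the ratio $N\|G^\top a\|^2 / (a^\top P a)$ has the $\chi^2_{N-1}$ distribution. Consequently, for all $i,j \in [N]$,
\begin{align}
\big| P_{ij} - \gamma^2 \mathbf 1\{i=j\} \big| &\lesssim |v_i v_j| + \gamma/\sqrt N, \label{eq:Pij}\\
\big| P_{ii} - \|y_i\|^2 \big| &\lesssim \eta . \label{eq:Pii}
\end{align}
\end{lemma}

\begin{proof}
Let $G_0 = (I_N - vv^\top)G$, and take its polar decomposition $G_0 = UR$, where $R = (G_0^\top G_0)^{1/2}$. Then $P = vv^\top + UU^\top$. Applying an independent uniform rotation of $v^\perp$ preserves the law of $G_0$, leaves $R$ unchanged, and makes $U$ uniform given $R$. Hence $U$ and $R$ are independent.

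For fixed $z$, we have $N\|Rz\|^2 = N\|G_0 z\|^2 \sim \|z\|^2 \chi^2_{N-1}$. By independence we may condition on $U$ and take $z = U^\top a$. Then $Rz = G^\top a$ and $\|z\|^2 = a^\top P a$, which proves the first claim.

Since $\chi^2_{N-1}/N = 1 + \tilde O(1/\sqrt N)$, it follows from \eqref{eq:Ga} that, for fixed $a \perp v$ with $\|a\| \le 2$,
\begin{equation}\label{eq:aPa}
a^\top P a = \|G^\top a\|^2 + \tilde O(\gamma^2/\sqrt N) = \gamma^2\|a\|^2 + \tilde O(\gamma/\sqrt N).
\end{equation}
Put $a_i = \mathbf e_i - v_i v$. Then $a_i \perp v$, $P_{ij} = v_iv_j + a_i^\top P a_j$, and $a_i^\top a_j = \mathbf 1\{i=j\} - v_iv_j$. Applying \eqref{eq:aPa} to $a_i \pm a_j$ and subtracting gives \eqref{eq:Pij}.

Next, $g_i = G^\top a_i + v_i G^\top v$. The Gaussian vectors $G^\top a_i$ and $G^\top v$ are independent, so their inner product is $\tilde O(\|G^\top v\|/\sqrt N) = \tilde O(\gamma/\sqrt N)$. Thus
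\[
\|y_i\|^2 = v_i^2 + \|G^\top a_i\|^2 + \tilde O\big( b\gamma/\sqrt N + b^2\gamma^2 \big).
\]
By the first equality in \eqref{eq:aPa} and by \eqref{eq:param}, the right-hand side is $P_{ii} + \tilde O(\eta)$.
\end{proof}

For symmetric $K$ and positive definite $A$, a \emph{leading eigenpair} of $(K,A)$ is a solution $(\mu,x)$ of
\[
Kx = \mu Ax, \qquad x^\top A x = 1, \qquad x_1 \ge 0
\]
with $|\mu|$ as large as possible. The next lemma is deterministic and applies to any such matrices.

\begin{lemma}\label{lem:perturb}
Suppose that $\|A - I_n\| \le \delta$ and $\|K - \lambda e_1e_1^\top\| \le \delta|\lambda|$, where $\delta$ is below a small absolute constant. Then the leading eigenpair is unique, $\mu = (1+O(\delta))\lambda$, and $\|x - e_1\| = O(\delta)$. Moreover, for all $w \in \RR^n$ and $|\nu| \ge |\lambda|/2$,
\begin{equation}\label{eq:dk}
\|w - (x^\top A w)\,x\| = O\big( \|(K - \nu A)w\| / |\lambda| \big).
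\end{equation}
\end{lemma}

\begin{proof}
The matrix $A^{-1/2}KA^{-1/2}$ has the unit eigenvector $A^{1/2}x$ with eigenvalue $\mu$, and it is within $O(\delta|\lambda|)$ of $\lambda e_1e_1^\top$. By Weyl's inequality, $\mu = (1+O(\delta))\lambda$ and all other eigenvalues have magnitude at most $|\lambda|/4$. They are therefore at distance at least $|\lambda|/4$ from $\nu$. Expanding $A^{1/2}w$ in the eigenbasis gives
\[
\|A^{-1/2}(K - \nu A)w\| \ge \tfrac{|\lambda|}{4}\, \big\|A^{1/2}\big(w - (x^\top Aw)x\big)\big\|,
\]
which proves \eqref{eq:dk}. With $w = e_1$ and $\nu = \lambda$, it shows that $e_1$ is within $O(\delta)$ of a multiple of $x$. As $\|x\| = 1+O(\delta)$ and $x_1 \ge 0$, we obtain $\|x - e_1\| = O(\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orth}}\label{sec:pf-orth}

\subsubsection*{Change of basis}

Define
\[
d_i = P_{ii} - \frac{n+2}{N}, \qquad K = \sum_{i=1}^N d_i\, y_i y_i^\top .
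\]
The rows of $\hat Y$ satisfy $\|\hat y_i\|^2 = P_{ii}$ and $\sum_i \hat y_i \hat y_i^\top = I_n$, so $M(\hat Y) = \sum_i d_i \hat y_i \hat y_i^\top$. Write $Y = \hat Y T$ with $T$ invertible. Then $K = T^\top M(\hat Y) T$ and $A = T^\top T$, so $Kx = \mu Ax$ is equivalent to $M(\hat Y)Tx = \mu Tx$. Up to sign, therefore,
\[
\hat v = Yx, \qquad \text{where $(\mu,x)$ is the leading eigenpair of $(K,A)$.}
\]
By \eqref{eq:Pii} and \eqref{eq:basic},
\[
\|K - M(Y)\| = \Big\| \sum_i (P_{ii} - \|y_i\|^2)\, y_iy_i^\top - \frac 3N (A - I_n) \Big\| \lesssim \eta\|A\| + \frac{\gamma}{N} \lesssim \eta .
\]
In view of Proposition~\ref{prop:M}, Lemma~\ref{lem:perturb} applies with $\delta \lesssim \eps$. Hence $\|x - e_1\| \lesssim \eps$, and $\|\hat v - v\| = \|Y(x-e_1)\| \lesssim \eps$.

\subsubsection*{Large coordinates}

If $|v_j| > \gamma$, then $|\hat v_j - v_j| \le \|y_j\| \|x - e_1\| \lesssim \eps|v_j|$, as required. So fix $j$ with $|v_j| \le \gamma$, and put $t = |v_j| + 1/\sqrt N$. Then $t \le 2\gamma$, $\|y_j\| \lesssim \gamma$, and $P_{jj} \lesssim \gamma^2$. In particular, $P_{jj} = o(1)$.

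\subsubsection*{Deleting a row}

Let $A', P', K'$ be defined like $A,P,K$ after setting the $j$th row of $Y$ to zero. Then $A' = A - y_jy_j^\top$, and the Sherman--Morrison formula gives $P'_{ii} = P_{ii} + P_{ij}^2/(1-P_{jj})$ for $i \ne j$. Hence
\begin{equation}\label{eq:delete}
K - K' = d_j\, y_jy_j^\top - E, \qquad E := \sum_{i \ne j} \frac{P_{ij}^2}{1-P_{jj}}\, y_iy_i^\top .
\end{equation}
By \eqref{eq:Pij}, $|d_j| \lesssim b^2 + \gamma/\sqrt N$ and $\|E\| \lesssim \|A\| \max_{i\ne j} P_{ij}^2 \lesssim b^2v_j^2 + \gamma^2/N$. Using $s \le b^2$, $|v_j| \le \gamma$, and \eqref{eq:param}, we get
\begin{equation}\label{eq:two}
\gamma^2(|d_j| + s) \lesssim \eta, \qquad
\gamma\|E\| \lesssim b^2\gamma^2|v_j| + \frac{\gamma^3}{N} \le \eta t .
\end{equation}
Since $t \le 2\gamma$, it follows that $\|K - K'\| \lesssim \eta$. Also $\|A - A'\| \lesssim \gamma^2$. So Lemma~\ref{lem:perturb} applies to $(K',A')$, whose leading eigenpair satisfies $\mu' = (1+o(1))\lambda$ and $\|x' - e_1\| \lesssim \eps$.

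Set $x' = e_1$ on the exceptional event where this eigenpair is undefined or not unique. Then $x'$ is a function of the rows other than $j$. Given those rows, $g_j^\top(x' - e_1)$ is a centered Gaussian with variance at most $\|x'-e_1\|^2/N$. Therefore
\begin{equation}\label{eq:indep}
|y_j^\top x' - v_j| = |y_j^\top(x' - e_1)| \lesssim t\,\|x' - e_1\| \lesssim \eps t .
\end{equation}

\subsubsection*{Finishing the proof}

Since $K'x' = \mu'A'x'$, equation \eqref{eq:delete} gives the residual of $x'$ in the original problem:
\begin{equation}\label{eq:residual}
(K - \mu'A)\,x' = (d_j - \mu')(y_j^\top x')\,y_j - Ex' .
\end{equation}
Here $|y_j^\top x'| \lesssim t$ by \eqref{eq:indep}. Let $\alpha = x^\top Ax' = 1 + \tilde O(\eps)$. Apply \eqref{eq:dk} with $w = x'$ and $\nu = \mu'$, and then use \eqref{eq:two}:
\[
|y_j^\top x' - \alpha \hat v_j| \le \|y_j\|\,\|x' - \alpha x\|
\lesssim \frac{\gamma^2(|d_j| + s)\,t + \gamma\|E\|}{s}
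\lesssim \frac{\eta t}{s} = \eps t .
\]
Together with \eqref{eq:indep}, this says that $\alpha\hat v_j = v_j + \tilde O(\eps t)$. Dividing by $\alpha$ gives $|\hat v_j - v_j| \lesssim \eps t$. A union bound over $j$ completes the proof. \qed

\section{Proofs of Lower Bounds}\label{sec:pf-lower}

\subsection{Proof of Theorem~\ref{thm:spec-lower}}\label{sec:pf-spec-lower}

We deduce the result from Theorem~\ref{thm:low-deg}. Suppose that $S$ and $t$ satisfy both conditions. Let $k = O(\log N)$ be the least integer with $(1+\theta)^{2k} \ge 4N^\ell$. The polynomial $f = \Tr(S^{2k})$ has degree at most $2kd$, and $\|S\|^{2k} \le f \le N^\ell\|S\|^{2k}$. The first condition gives $\EE_{\cP}[f] \ge 3N^\ell t^{2k}$. By the second condition, Cauchy--Schwarz, and Lemma~\ref{lem:hyper},
\[
\EE_{\cQ}[f^2] \le N^{2\ell}t^{4k} + N^{-C/2}\,\EE_{\cQ}[f^4]^{1/2}
\le N^{2\ell}t^{4k} + 3^{2kd}N^{-C/2}\,\EE_{\cQ}[f^2].
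\]
Choose $C = C(\ell,d,\theta)$ so large that $3^{2kd}N^{-C/2} \le 1/2$ and $2kd \le C^2(\log N)/25$. The first inequality yields $\EE_{\cQ}[f^2] \le 2N^{2\ell}t^{4k}$, so $\Adv_{\le 2kd} \ge 3/\sqrt2$. The second yields $2kd \le n^2\rho^2/(25N)$, so this contradicts Theorem~\ref{thm:low-deg}. \qed

\subsection{Setup and a Lemma for Low-Degree Lower Bounds}

Multiply $\tilde Y$ by $\sqrt N$, which does not change the advantage. Under $\cQ$, the rows are now standard Gaussian. Under $\cP$, the vector $u = Q^\top e_1$ is uniform on the sphere. Given $u$ and the support of $v$, the rows are independent with laws $\cN(0, I_n + \beta_i uu^\top)$. The $\beta_i$ are i.i.d.\ copies of
\[
\beta = B/\rho - 1, \qquad B \sim \text{Bernoulli}(\rho).
\]
Define
\[
\phi(z) = \sum_{k \ge 0} w_k z^k, \qquad w_k = 4^{-k}\binom{2k}{k}\big(\EE[\beta^k]\big)^2 .
\]

\begin{lemma}\label{lem:formula}
If $u'$ is an independent copy of $u$, then
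\[
\Adv_{\le D}^2 = \sum_{0 \le k \le D/2} \EE\big[\langle u,u'\rangle^{2k}\big] \cdot [z^k]\,\phi(z)^N .
\]
\end{lemma}

\begin{proof}
The orthonormal Hermite polynomials $H_a$, indexed by $a \in \NN^n$, are defined in multi-index notation by
\[
\exp\big(\langle t,y\rangle - \|t\|^2/2\big) = \sum_a H_a(y)\, t^a/\sqrt{a!}.
\]
If $y$ is a row under $\cP$, then the expectation of the left-hand side given $u$ is $\EE_\beta \exp(\beta\langle t,u\rangle^2/2)$. Compare Taylor coefficients at $t=0$. We find that $c_a(u) := \EE[H_a(y) \mid u]$ vanishes for odd $|a|$, and that
\[
c_a(u) = \frac{(2k)!\,\EE[\beta^k]}{2^k k!}\cdot\frac{u^a}{\sqrt{a!}} \qquad \text{for } |a| = 2k .
\]
By the multinomial theorem, $\sum_{|a|=2k} c_a(u)c_a(u') = w_k\langle u,u'\rangle^{2k}$.

Products of one $H_{a_i}$ for each row, with $\sum_i |a_i| \le D$, form a $\cQ$-orthonormal basis of the polynomials of degree at most $D$. By Cauchy--Schwarz, $\Adv_{\le D}^2$ is the sum of their squared $\cP$-expectations. The rows are independent given $u$, so
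\[
\Adv_{\le D}^2 = \EE_{u,u'} \sum_{|a_1|+\dots+|a_N| \le D}\ \prod_{i=1}^N c_{a_i}(u)\,c_{a_i}(u')
= \EE_{u,u'} \sum_{k_1+\dots+k_N \le D/2}\ \prod_{i=1}^N w_{k_i}\langle u,u'\rangle^{2k_i}.
\]
Grouping the terms by $k = \sum_i k_i$ proves the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low-deg}}

We have $\EE[\beta] = 0$, $\EE[\beta^2] \le 1/\rho$, and $|\beta| \le 1/\rho$. Thus $w_0 = 1$, $w_1 = 0$, and $0 \le w_k \le \rho^{2-2k}$ for $k \ge 2$. Summing a geometric series gives
\[
\phi(z) \le 1 + 2z^2/\rho^2 \qquad \text{for } 0 \le z \le \rho^2/2 .
\]
Fix $1 \le k \le D/2$, so that $k \le n^2\rho^2/(50N) \le N\rho^2$. Then $z_k := \frac{\rho}{2}\sqrt{k/N} \le \rho^2/2$. Since all coefficients are nonnegative,
\[
[z^k]\,\phi(z)^N \le z_k^{-k}\phi(z_k)^N \le z_k^{-k}e^{k/2}.
\]
Next, let $g \sim \cN(0,I_n)$, whose norm and direction are independent. By the Jensen and AM--GM inequalities,
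\[
\EE\big[\langle u,u'\rangle^{2k}\big] = \frac{\EE[g_1^{2k}]}{\EE\|g\|^{2k}} \le \frac{(2k-1)!!}{n^k} \le \Big(\frac kn\Big)^k .
\]
The $k$th term in Lemma~\ref{lem:formula} is therefore at most
\[
\Big(\frac{4ekN}{n^2\rho^2}\Big)^{k/2} \le \Big(\frac{4e}{50}\Big)^{k/2} \le 2^{-k}.
\]
The term $k=0$ equals $1$, so $\Adv_{\le D}^2 \le 2$. \qed

\appendix

\section{Additional Proofs}\label{sec:additional}

\subsection{Proof of Theorem~\ref{thm:gauss}}

Since $M(\tilde Y) = Q^\top M(Y)Q$, we have $\hat v = \pm Yx$, where $(\mu,x)$ is the leading eigenpair of $(M(Y),I_n)$. Repeat Section~\ref{sec:pf-orth} with this pair in place of $(K,A)$. In place of $(K',A')$ use $(M(Y) - d_jy_jy_j^\top, I_n)$, where now $d_j = v_j^2 + \zeta_j$. The latter pair does not depend on row $j$, and $|d_j| \lesssim b^2 + \gamma/\sqrt N$ as before. We have $E = 0$, and the residual \eqref{eq:residual} becomes $d_j(y_j^\top x')y_j$. All the bounds remain valid. \qed

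\subsection{Proof of Corollary~\ref{cor:bg}}

Put $r_i = \sqrt{N\rho}\,v_i'$. With probability $1-N^{-\omega(1)}$, all $|r_i|$ are at most $\log N$. Truncating at this level changes the second and fourth moments by $N^{-\omega(1)}$. The scalar case of Lemma~\ref{lem:bernstein} then gives
\[
\sum_i r_i^2 = N\rho + \tilde O(\sqrt{N\rho}), \qquad \sum_i r_i^4 = 3N\rho + \tilde O(\sqrt{N\rho}).
\]
As $N\rho \gg 1$, we obtain $N\|v\|_4^4 = (3+o(1))/\rho \ge 3+c$ and $\|v\|_\infty \lesssim 1/\sqrt{N\rho}$. So \eqref{eq:assume} holds with $\eps \lesssim \xi$. Now apply Theorem~\ref{thm:orth} conditionally on $v$. \qed

\subsection{Proof of Corollary~\ref{cor:br}}

By the scalar case of Lemma~\ref{lem:bernstein}, the support of $v$ has size $k = (1+o(1))N\rho$ with probability $1-N^{-\omega(1)}$. Its nonzero entries are $\pm 1/\sqrt k$. Hence $\big|N\|v\|_4^4 - 3\big| = |1-3\rho+o(1)|/\rho \ge c$ and $\eps = O(\xi)$. Theorem~\ref{thm:orth} gives $\|\hat v - v\|_\infty = o(1/\sqrt k)$, so the threshold $\|\hat v\|_\infty/2$ identifies the support and the signs. \qed

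\section{Probability Tools}\label{sec:tools}

\begin{lemma}[Gaussian tails; {\cite[Lemma~1]{LM}} and {\cite[Corollary~5.35]{Vershynin}}]\label{lem:tails}
For $t>0$, each of the following holds with probability at least $1-2e^{-t}$.
\begin{itemize}
\item A standard Gaussian variable has magnitude at most $\sqrt{2t}$.
\item A $\chi^2_m$ variable is within $2\sqrt{mt} + 2t$ of $m$.
\item For $m \le N$, all singular values of an $N \times m$ matrix with i.i.d.\ $\cN(0,1/N)$ entries are within $(\sqrt m + \sqrt{2t})/\sqrt N$ of $1$.
\end{itemize}
\end{lemma}

\noindent We always use this lemma with $t = (\log N)^2$.

\begin{lemma}[Matrix Bernstein; {\cite[Theorem~1.6.2]{Tropp}} after centering]\label{lem:bernstein}
Let $X_1,\dots,X_N$ be independent symmetric $n\times n$ matrices with $\|X_i\| \le L$. Suppose that $\sum_i \EE\|X_ix\|^2 \le \sigma^2$ for every unit vector $x$. Then, for $t>0$,
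\[
\PP\Big\{ \Big\|\sum_i (X_i - \EE X_i)\Big\| \ge t \Big\} \le 2n\exp\Big( -\frac{t^2}{2\sigma^2 + 4Lt/3} \Big).
\]
\end{lemma}

\begin{lemma}[Hypercontractivity; {\cite[Chapter~5]{Janson}}]\label{lem:hyper}
A polynomial $f$ of degree at most $D$ in independent Gaussian variables satisfies $\EE[f^4] \le 9^D\,\EE[f^2]^2$.
\end{lemma}

\end{document}
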